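# Decoupling and stochastic evolution equations in the trace class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the trace class, and more generally every noncommutative $L^p$-space with $0<p\le 1$, has the decoupling property for tangent sequences. For the trace class this solves a problem of Cox and Veraar. It follows that stochastic integrals with values in the predual $E$ of a von Neumann algebra are dominated by the $\gamma$-norm of the integrand. Using weighted $\gamma$-norms we then solve parabolic stochastic evolution equations in $E$, although $E$ need not have the UMD property or property $(\Delta)$. The proof also gives a non-anticipating noncommutative Khintchine inequality, which identifies the Pisier–Xu Hardy norm $H^1$ with the unconditional $L^1$-norm of a martingale.

## 1. Introduction and statement of the results

The subject of this paper is the decoupling inequality
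$$
\mathbb E\Big\|\sum_{n=1}^N d_n\Big\|^q\le C^q\,\mathbb E\Big\|\sum_{n=1}^N e_n\Big\|^q \tag{D}
$$
in the trace class $\mathcal S^1$. Here $(d_n)$ is an adapted sequence, and the $e_n$ are drawn independently from the conditional laws of the $d_n$ given the past. The inequality is the basis for Itô integration in a Banach space $E$, and hence for the study of the problem
$$
dU(t)=(AU(t)+F(U(t)))\,dt+B(U(t))\,dW_H(t),\quad t\in[0,T],\qquad U(0)=u_0, \tag{SCP}
$$
where $W_H$ is a cylindrical Brownian motion over a separable real Hilbert space $H$.

Decoupling in UMD spaces goes back to Garling, Hitczenko and McConnell; see [7, 14]. On this foundation van Neerven, Veraar and Weis built a stochastic integral [15] and a solution theory for (SCP) [16]. Two-sided comparison of tangent sequences characterizes UMD, even in the weak forms recently considered in [2]. The one-sided inequality (D) is less restrictive. Cox and Veraar [4] proved it for commutative $L^1$-spaces and asked whether it holds in $\mathcal S^1$; the property was studied further in [3, 5]. The commutative case is obtained from the scalar one by Fubini's theorem, an argument with no counterpart for operators. Approximating $\mathcal S^1$ by the UMD spaces $\mathcal S^p$ gives constants which grow with the size of the matrices.

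There is a second obstruction to solving (SCP) in $\mathcal S^1$. The extension beyond UMD spaces in [16, Section 9] assumes the triangular contraction property $(\Delta)$, which $\mathcal S^1$ lacks.

Let us describe our approach informally. The central idea of [16] is that type 2 is not needed as long as the integrand stays inside a Gaussian sum and is acted upon only by averages of elementary operations. We first prove that Gaussian sums do control martingales in $\mathcal S^1$. For a Hermitian matrix $x$, the trace norm is an average over scales:
$$
\|x\|_1=\frac1\pi\int_0^\infty\log\det(1+s^{-2}x^2)\,ds.
$$
At a fixed scale we need a substitute for the square function which uses only the past. This is the new ingredient. For an integrand $x(t)$, it is the solution of
$$
a'(t)=x(t)a(t)^{-1}x(t),\qquad a(0)=1. \tag{1.1}
$$
The Hilbertian norms $\|a(t)^{-1/2}za(t)^{-1/2}\|_2$ decrease in time, and the quadratic variation measured in these norms is $\log\det a$. Conversely, an interpolation argument bounds $\log\det a$ by the expected logarithmic determinant of the Gaussian integral with the same, frozen, integrand. This leads to our main result. In it, $(\gamma_n)$ is a standard Gaussian sequence independent of all other variables.

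**Theorem 1.1.** *Let $\mathcal M$ be a von Neumann algebra, let $0<p<2$, and put $E=L^p(\mathcal M)$.*

1. (Gaussian domination) *If $(d_n)_{n=1}^N$ is a conditionally symmetric sequence in $L^p(\Omega;E)$ and $(e_n)_{n=1}^N$ is any sequence tangent to it, then*
$$
\mathbb E\Big\|\sum_{n=1}^N d_n\Big\|_p^p\le 10\,\mathbb E\Big\|\sum_{n=1}^N\gamma_ne_n\Big\|_p^p .
$$
2. (Decoupling) *For every $0<q<\infty$, inequality* (D) *holds for all adapted sequences in $L^q(\Omega;E)$ and their decoupled tangent sequences, with $C$ depending only on $p$ and $q$.*

Part (2) is new for $p\le1$. Since $\mathcal S^1$ fails both $(\Delta)$ and the analytic UMD property [10], decoupling implies neither of them.

The construction also applies to noncommutative filtrations. Let $(r_n)$ be a Rademacher sequence.

**Theorem 1.2.** *Let $\mathcal M$ have a finite normal faithful trace. For every noncommutative martingale difference sequence $x=(x_n)_{n=1}^N$ in $L^1(\mathcal M)$ we have, with universal constants,*
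$$
\|x\|_{H^1}\eqsim\mathbb E\Big\|\sum_{n=1}^Nr_nx_n\Big\|_1\eqsim\max_{\varepsilon_n=\pm1}\Big\|\sum_{n=1}^N\varepsilon_nx_n\Big\|_1 .
$$

By the theorem of Lust-Piquard and Pisier [13], the middle term is equivalent to an infimum over all decompositions of $x$ into a column and a row. In the $H^1$-norm, both parts must be martingale difference sequences. For $p>1$ one passes between the two infima by Stein's inequality [18], which fails at $p=1$.

The bound $\|\sum x_n\|_1\lesssim\|x\|_{H^1}$ comes from the $H^1$–BMO duality in the appendix of [18]. As we recall it, the corollary there is even formulated with the unconstrained infimum. The duality, however, treats rows and columns separately and gives the constrained version, which is the only one used here. We know of no earlier proof that the two infima are equivalent.

With Theorem 1.1 in hand we can carry out the weighted $\gamma$-norm method of [16]. The space $V^q_{\alpha,\infty}$ and the $L^2_\gamma$-Lipschitz condition are taken from that paper and are recalled in Section 6. The spaces $E_\delta$ are the fractional domain spaces of $A$.

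**Theorem 1.3.** *Let $E=L^1(\mathcal M)$ for a von Neumann algebra $\mathcal M$, and let $0<\frac1q<\alpha<\frac12$. Suppose that:*

- (i) *$A$ is the generator of an analytic $C_0$-semigroup $S$ on $E$;*
- (ii) *$F:E\to E$ is Lipschitz;*
- (iii) *$B:E\to\gamma(H,E)$ is $L^2_\gamma$-Lipschitz;*
- (iv) *$u_0\in L^q(\Omega,\mathcal F_0;E)$.*

*Then* (SCP) *has a unique mild solution $U$ in $V^q_{\alpha,\infty}$. Moreover, $U-Su_0\in L^q(\Omega;C^\lambda([0,T];E_\delta))$ whenever $\lambda,\delta\ge0$ and $\lambda+\delta<\alpha-\frac1q$.*

Several of our devices have antecedents. The integral formula for the trace norm is classical (Coulson's formula). Dividing increments by a running square function is the standard proof of Fefferman's inequality, used for operators in [18]. Two-sided running weights occur in optimization [8]. Equation (1.1) is a relative of the equation for operator-valued semicircular resolvents [11], and Gaussian interpolation of spectral quantities is central to [1].

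Section 2 collects the results we quote, and Section 3 contains the determinant estimates. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6. Section 7 gives an example.

We write $\lesssim$ for an inequality up to a constant and $\eqsim$ for a two-sided one. In connection with stochastic integrals, Banach spaces are regarded as real.

## 2. Preliminaries

**Tangent sequences.** Random variables are strongly measurable. Two sequences $(d_n)$ and $(e_n)$ adapted to $(\mathcal F_n)$ are *tangent* if $d_n$ and $e_n$ have the same conditional law $\kappa_n$ given $\mathcal F_{n-1}$. The sequence $(d_n)$ is *conditionally symmetric* if it is tangent to $(-d_n)$.

A *decoupled* tangent sequence is obtained by enlarging the probability space and sampling $e_n$ from $\kappa_n$, using independent uniform variables which are independent of $\mathcal F_N$. Its law is determined by that of $(\kappa_n)$.

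If (D) holds in a quasi-Banach space for one $q\in(0,\infty)$ and all adapted sequences, then it holds for every such $q$. The new constant depends only on the old one, the exponents, and the quasi-triangle constant [5, Section 4].

**Noncommutative $L^p$-spaces.** If $\tau$ is a normal faithful semifinite trace on $\mathcal M$, then $\|x\|_p^p=\tau(|x|^p)$. For general $\mathcal M$ we use Haagerup's spaces; $L^1(\mathcal M)$ is the predual of $\mathcal M$. The following fact reduces our estimates to bounded operators and finite traces.

> **(R)** Every separable subspace of $L^p(\mathcal M)$ embeds isometrically into the closure of a directed union of spaces, each isometric to a von Neumann algebra with a finite normal faithful trace, equipped with $\|\cdot\|_p$.

In the semifinite case one takes the corners $e\mathcal Me$ with $\tau(e)<\infty$. The general case is Haagerup's reduction theorem [9], applied to a $\sigma$-finite corner. For the Schatten classes, all algebras in Sections 3 and 4 may therefore be taken to be matrix algebras.

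The noncommutative Khintchine inequalities ([13] for $p\ge1$, [17] for $p<1$) imply
$$
\mathbb E\Big\|\sum_n\gamma_nx_n\Big\|_p^p\le K_p\,\mathbb E\Big\|\sum_nr_nx_n\Big\|_p^p,\qquad 0<p<2. \tag{2.1}
$$
The space $L^1(\mathcal M)$ has cotype 2 [21].

**Noncommutative martingales.** Let $\tau$ be finite. For finite sequences put
$$
\|y\|_c=\Big\|\Big(\sum_ny_n^*y_n\Big)^{1/2}\Big\|_1,\qquad \|y\|_r=\|(y_n^*)\|_c .
$$
Let $\mathcal M_1\subseteq\dots\subseteq\mathcal M_N$ be unital von Neumann subalgebras with trace preserving conditional expectations $\mathcal E_n$, and put $\mathcal E_0=0$. A sequence $y$ is *adapted* if $y_n\in L^1(\mathcal M_n)$. It is a *martingale difference sequence* if also $\mathcal E_{n-1}y_n=0$. One defines $\|x\|_{H^1}=\inf(\|y\|_c+\|z\|_r)$, the infimum being over decompositions $x=y+z$ into martingale difference sequences.

We use two estimates with universal constants, from [18, Appendix] and [20] respectively:
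$$
\Big\|\sum_ny_n\Big\|_1\lesssim\|y\|_c\quad\text{for martingale difference sequences }y, \tag{2.2}
$$
$$
\|(\mathcal E_{n-1}y_n)\|_c\lesssim\|y\|_c\quad\text{for adapted sequences }y. \tag{2.3}
$$
Their row versions follow by taking adjoints.

**$\gamma$-Norms.** The space $\gamma(H,E)$ of $\gamma$-radonifying operators has norm $\|R\|_\gamma^2=\mathbb E\|\sum_j\gamma_jRh_j\|^2$, where $(h_j)$ is an orthonormal basis. It is an operator ideal. Functions are identified with the integral operators they define. We need a lemma of Kaiser and Weis and the multiplier theorem of Kalton and Weis, in the following combined form [16, Lemmas 2.7 and 2.9].

**Lemma 2.1.** *Let $E$ have finite cotype and let $r\mapsto f_r\in L^2(0,t)$ be bounded and measurable. Put $G=\gamma(L^2(0,t),E)$ and define $M(r):E\to G$ by $M(r)x=f_r\otimes x$. Then*
$$
\|M\Psi\|_{\gamma(L^2(0,t;H),G)}\le C_E\sup_r\|f_r\|_2\,\|\Psi\|_{\gamma(L^2(0,t;H),E)} .
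$$

## 3. Logarithmic determinants

In this section $\tau$ is a finite normal faithful trace on $\mathcal M$. For invertible $b\in\mathcal M$ let $\Lambda(b)=\tau(\log|b|)$ be the logarithm of the Fuglede–Kadison determinant [6]. For matrices this is $\log|\det b|$. The function $\Lambda$ is smooth, and
$$
\Lambda(b_1b_2)=\Lambda(b_1)+\Lambda(b_2),\qquad D\Lambda(b)h=\operatorname{Re}\tau(b^{-1}h). \tag{3.1}
$$

Let $\mathcal P$ be the set of positive invertible elements of $\mathcal M$. For $a\in\mathcal P$ and self-adjoint $z\in\mathcal M$ put
$$
\ell(z)=\tau(\log(1+z^2)),\qquad |z|_a^2=\tau(a^{-1}za^{-1}z)=\|a^{-1/2}za^{-1/2}\|_2^2 .
$$
The factorization $a+iz=a^{1/2}(1+ia^{-1/2}za^{-1/2})a^{1/2}$ shows that $\|(a+iz)^{-1}\|\le\|a^{-1}\|$ and
$$
\Lambda(a+iz)=\Lambda(a)+\tfrac12\ell(a^{-1/2}za^{-1/2}). \tag{3.2}
$$
By the spectral theorem and a change of variables,
$$
\int_0^\infty\ell(z/s)\,s^{p-1}\,ds=c_p\|z\|_p^p,\qquad 0<p<2, \tag{3.3}
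$$
where $0<c_p<\infty$ and $c_1=\pi$.

**Lemma 3.1.** *Let $a\le b$ in $\mathcal P$, let $c\ge0$, and let $z=z^*$. Then:*

1. $|z|_b\le|z|_a$;
2. $\Lambda(b+c)-\Lambda(b)\le\Lambda(a+c)-\Lambda(a)$;
3. *if $a\ge1$, then $\ell(z)\le2\Lambda(a)+|z|_a^2$.*

*Proof.* For (1), apply $b^{-1}\le a^{-1}$ to each of the two factors in turn. Assertion (2) follows likewise from
$$
\Lambda(a+c)-\Lambda(a)=\int_0^1\tau((a+tc)^{-1}c)\,dt.
$$
The real part of $(a+iz)^{-1}$ is $(a+iz)^{-1}a(a-iz)^{-1}\ge0$. By (3.1), $\Lambda(a+iz)$ is therefore increasing in $a$. Hence $\frac12\ell(z)=\Lambda(1+iz)\le\Lambda(a+iz)$ for $a\ge1$. Now (3) follows from (3.2) and $\log(1+t)\le t$. ∎

For $a\in\mathcal P$ and $x=x^*$, write $y=a^{-1/2}xa^{-1/2}$ and define
$$
\Gamma(a,x)=a^{1/2}(1+2y^2)^{1/2}a^{1/2},\qquad J(a,x)=\Lambda(\Gamma(a,x))-\Lambda(a).
$$
Note that $\Gamma(a,x)=\Gamma(a,-x)\ge a$, and that $\Gamma(sa,sx)=s\Gamma(a,x)$ for $s>0$.

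**Lemma 3.2.** *Let $a,b\in\mathcal P$ and $x=x^*$.*

1. *The function $a(t)=\Gamma(a,\sqrt t\,x)$ satisfies $a'(t)=xa(t)^{-1}x$ and $a(0)=a$.*
2. $|x|^2_{\Gamma(a,x)}\le J(a,x)$.
3. *If $\lambda^{-1}a\le b\le\lambda a$, then $\lambda^{-1}\Gamma(a,x)\le\Gamma(b,x)\le\lambda\Gamma(a,x)$.*

*Proof.* Both sides of the differential equation equal $a^{1/2}y^2(1+2ty^2)^{-1/2}a^{1/2}$. Assertion (2) reads
$$
\tau(y^2(1+2y^2)^{-1})\le\tfrac12\tau(\log(1+2y^2)),
$$
which holds because $t/(1+t)\le\log(1+t)$.

For (3), observe that $\Gamma(a,x)=a\,\#\,(a+2xa^{-1}x)$, where
$$
a\,\#\,c=a^{1/2}(a^{-1/2}ca^{-1/2})^{1/2}a^{1/2}
$$
is the operator geometric mean. This mean is homogeneous and increasing in both variables [12]. The hypothesis gives $b\le\lambda a$ and $b^{-1}\le\lambda a^{-1}$, so $\Gamma(b,x)\le\lambda\Gamma(a,x)$. Interchanging $a$ and $b$ gives the other inequality. ∎

We come to the estimate on which the paper rests.

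**Proposition 3.3.** *Let $x_1,\dots,x_N\in\mathcal M$ be self-adjoint, and put $a_0=1$ and $a_n=\Gamma(a_{n-1},x_n)$. Then*
$$
\Lambda(a_N)\le2\,\mathbb E\,\ell\Big(\sum_{n=1}^N\gamma_nx_n\Big).
$$

*Proof.* For $t\in[n-1,n]$ define
$$
a(t)=\Gamma\big(a_{n-1},\sqrt{t-n+1}\,x_n\big),\qquad Z(t)=\sqrt{n-t}\,\gamma_nx_n+\sum_{k>n}\gamma_kx_k .
$$
Thus the Gaussian terms are removed from $Z$ at the rate at which they enter $a$. The function $\varphi(t)=\mathbb E\Lambda(a(t)+iZ(t))$ is continuous on $[0,N]$, with
$$
\varphi(0)=\tfrac12\mathbb E\,\ell\Big(\sum_n\gamma_nx_n\Big),\qquad\varphi(N)=\Lambda(a_N).
$$

Fix $t\in(n-1,n)$ and abbreviate $a=a(t)$, $Z=Z(t)$, $x=x_n$ and $Q=(a+iZ)^{-1}$. By (3.1), the second derivative of $\xi\mapsto\Lambda(a+iZ+i\xi x)$ at $0$ is $\operatorname{Re}\tau(QxQx)$. Since $\|Q\|\le1$, all derivatives involved are bounded. Lemma 3.2(1) and the identity $\frac d{dv}\mathbb Eh(\sqrt v\gamma)=\frac12\mathbb Eh''(\sqrt v\gamma)$ give
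$$
\varphi'(t)=\mathbb E\operatorname{Re}\Big[\tau(Qxa^{-1}x)-\tfrac12\tau(QxQx)\Big].
$$

Put $y=a^{-1/2}xa^{-1/2}$, $z=a^{-1/2}Za^{-1/2}$ and $R=(1+iz)^{-1}$, so that $Q=a^{-1/2}Ra^{-1/2}$. We have $R=\frac12(1+u)$, where $u=(1-iz)(1+iz)^{-1}$ is unitary. The expression in brackets equals
$$
\tau(Ry^2)-\tfrac12\tau(RyRy)=\tfrac38\tau(y^2)+\tfrac14\tau(uy^2)-\tfrac18\tau(uyuy).
$$
By the Cauchy–Schwarz inequality, each of the last two traces has modulus at most $\tau(y^2)$. Consequently,
$$
\varphi'(t)\le\tfrac34\tau(y^2)=\tfrac34\frac d{dt}\Lambda(a(t)).
$$
Integrating over $[0,N]$ we obtain $\Lambda(a_N)\le\varphi(0)+\frac34\Lambda(a_N)$, which is the assertion. ∎

## 4. Decoupling

We first prove the inequality at a single scale.

**Proposition 4.1.** *Let $\tau$ be finite. Let $(d_n)_{n=1}^N$ be conditionally symmetric and let $(e_n)_{n=1}^N$ be tangent to it. Suppose that all these variables take finitely many values, which are self-adjoint elements of $\mathcal M$. Then*
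$$
\mathbb E\,\ell\Big(\sum_{n=1}^Nd_n\Big)\le10\,\mathbb E\,\ell\Big(\sum_{n=1}^N\gamma_ne_n\Big).
$$

*Proof.* *Step 1: The weights.* Put $a_0=b_0=1$ and
$$
a_n=\Gamma(a_{n-1},e_n),\qquad c_n=\Gamma(a_{n-1},d_n)-a_{n-1},\qquad b_n=a_{n-1}+\sum_{k=1}^nc_k .
$$
Since $c_n\ge0$ and $(a_n)$ increases, we have
$$
b_n\ge b_{n-1},\qquad b_n\ge\Gamma(a_{n-1},d_n). \tag{4.1}
$$
Let $D=\sum_nJ(a_{n-1},d_n)$. As $a_{n-1}$ is $\mathcal F_{n-1}$-measurable, tangency gives
$$
\mathbb ED=\mathbb E\sum_nJ(a_{n-1},e_n)=\mathbb E\Lambda(a_N). \tag{4.2}
$$

The operator $b_N$ is obtained by adding $c_1,\dots,c_N$ successively to $a_{N-1}$. When $c_n$ is added, the current sum dominates $a_{n-1}$. By Lemma 3.1(2), this addition raises $\Lambda$ by at most $J(a_{n-1},d_n)$. Therefore
$$
\Lambda(b_N)\le\Lambda(a_{N-1})+D\le\Lambda(a_N)+D. \tag{4.3}
$$

*Step 2: The martingale.* Let $f_0=0$ and $f_n=d_1+\dots+d_n$. Then
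$$
|f_n|_{b_n}^2=|f_{n-1}|_{b_n}^2+2\tau(b_n^{-1}f_{n-1}b_n^{-1}d_n)+|d_n|_{b_n}^2 .
$$
Given $\mathcal F_{n-1}$, the operator $b_n$ is an even function of $d_n$. The middle term is thus odd in $d_n$ and has mean zero. By (4.1) and Lemmas 3.1(1) and 3.2(2), the other two terms are at most $|f_{n-1}|^2_{b_{n-1}}$ and $J(a_{n-1},d_n)$. It follows that
$$
\mathbb E|f_N|^2_{b_N}\le\mathbb ED. \tag{4.4}
$$

*Step 3: Conclusion.* Lemma 3.1(3) and (4.2)–(4.4) give
$$
\mathbb E\ell(f_N)\le2\mathbb E\Lambda(b_N)+\mathbb E|f_N|_{b_N}^2\le5\,\mathbb E\Lambda(a_N).
$$
It remains to apply Proposition 3.3 to $x_n=e_n(\omega)$ for each fixed $\omega$. ∎

*Proof of Theorem 1.1.* (1): In the situation of Proposition 4.1, apply that result to $(d_n/s)$ and $(e_n/s)$ and integrate using (3.3). To remove self-adjointness, use the real-linear map
$$
x\mapsto\hat x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}\in M_2(\mathcal M),\qquad\|\hat x\|_p^p=2\|x\|_p^p .
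$$

In general the variables take values in a separable closed subspace $X$ of $E$, which we embed as in (R). Choose increasing finite symmetric sets $X_k\ni0$, each contained in one of the algebras in (R), such that the closure of their union contains $X$. Let $\psi_k:X\to X_k$ be an odd Borel nearest point map. Such a map is obtained by choosing nearest points on a Borel set which contains exactly one of $x,-x$ for each $x\neq0$, and extending by oddness.

The sequence $(\psi_k(d_n))$ is conditionally symmetric and $(\psi_k(e_n))$ is tangent to it, so the inequality holds for these sequences. Since $\psi_k(x)\to x$ and $\|\psi_k(x)-x\|_p\le\|x\|_p$, dominated convergence proves (1).

(2): By the extrapolation result quoted in Section 2, it suffices to take $q=p$. Construct two decoupled tangent sequences $(e_n)$ and $(e_n')$ from independent families of uniform variables, and enlarge the filtration accordingly. Given the past, $d_n,e_n,e_n'$ are independent with the same law. Hence $(d_n-e_n)$ is conditionally symmetric and $(e_n'-e_n)$ is tangent to it. By (1) and (2.1),
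$$
\mathbb E\Big\|\sum_n(d_n-e_n)\Big\|_p^p\le10K_p\,\mathbb E\Big\|\sum_nr_n(e_n'-e_n)\Big\|_p^p=10K_p\,\mathbb E\Big\|\sum_n(e_n'-e_n)\Big\|_p^p .
$$
The equality holds because, given the original $\sigma$-algebra $\mathcal F_N$, the variables $e_n'-e_n$ are independent and symmetric. The sums $\sum e_n$ and $\sum e_n'$ have the same law, so (D) follows from the quasi-triangle inequality. ∎

**Corollary 4.2.** *Let $E=L^1(\mathcal M)$ and $1<q<\infty$. Let $W_H$ be a cylindrical Brownian motion with respect to an arbitrary filtration. Every adapted process $\Phi\in L^q(\Omega;\gamma(L^2(0,T;H),E))$ is stochastically integrable, and*
$$
\mathbb E\sup_{t\le T}\Big\|\int_0^t\Phi\,dW_H\Big\|^q\le C_q\,\mathbb E\|\Phi\|^q_{\gamma(L^2(0,T;H),E)} . \tag{4.5}
$$

*Proof.* For a finite rank adapted step process, replacing $W_H$ by an independent copy produces a decoupled tangent sequence for the increments of the integral. Thus (4.5) follows from Doob's inequality, Theorem 1.1(2) and the Kahane–Khintchine inequalities. Such processes are dense among the adapted ones in any Banach space [15, Section 2]. ∎

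## 5. Non-anticipating decompositions

Running the recursion at all scales produces a decomposition into rows and columns in which the $n$-th terms depend only on $x_1,\dots,x_n$.

**Proposition 5.1.** *Let $\tau$ be finite and let $x_1,\dots,x_N\in\mathcal M$ be self-adjoint. Let $\mathcal N_n$ be the unital von Neumann algebra generated by $x_1,\dots,x_n$. There exist $w_n\in L^1(\mathcal N_n)$ such that*
$$
x_n=w_n+w_n^*,\qquad\|w\|_r\le8\pi\,\mathbb E\Big\|\sum_{n=1}^N\gamma_nx_n\Big\|_1 .
$$

*Proof.* *Step 1: Monotonicity in the scale.* For $s>0$ put $a_0(s)=s1$ and
$$
a_n(s)=\Gamma(a_{n-1}(s),x_n),\qquad u_n(s)=s\,a_n(s)^{-1},\qquad L(s)=-\tau(\log u_N(s)).
$$
Then $u_n(s)\in\mathcal N_n$ and $0\le u_n(s)\le u_{n-1}(s)\le1$. For $s<s'$, induction with Lemma 3.2(3) gives $a_n(s')\le(s'/s)a_n(s)$. Hence $u_n(s)$ increases with $s$, and $L$ decreases.

By homogeneity, $a_n(s)/s$ is the sequence of Proposition 3.3 associated with $(x_n/s)$. In particular $u_n(s)\to1$ in norm as $s\to\infty$. That proposition and (3.3) also give
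$$
\int_0^\infty L(s)\,ds\le2\pi\,\mathbb E\Big\|\sum_n\gamma_nx_n\Big\|_1 . \tag{5.1}
$$
By Lemma 3.2(2),
$$
\sum_n\tau\big(u_n(s)x_nu_n(s)x_n\big)=s^2\sum_n|x_n|^2_{a_n(s)}\le s^2L(s). \tag{5.2}
$$
Since $L$ is decreasing and integrable, $s^2L(s)\to0$ as $s\downarrow0$. Thus $u_n(s)x_nu_n(s)\to0$ in $L^2$, and hence in $L^1$.

*Step 2: The decomposition.* For $k\in\mathbb Z$ let $u_{n,k}=u_n(2^k)$ and
$$
v_{n,k}=u_{n,k+1}-u_{n,k},\qquad m_{n,k}=\tfrac12(u_{n,k+1}+u_{n,k}),\qquad w_{n,k}=v_{n,k}x_nm_{n,k}.
$$
Then
$$
w_{n,k}+w_{n,k}^*=u_{n,k+1}x_nu_{n,k+1}-u_{n,k}x_nu_{n,k}.
$$
By Step 1 these terms sum over $k$ to $x_n$ in $L^1$.

*Step 3: The row norm.* Put $h_k=1-u_{N,k}$. Since $1-t\le-\log t$, we have $\tau(h_k)\le L(2^k)$. Moreover,
$$
0\le v_{n,k}\le1-u_{n,k}\le h_k.
$$
Hence $v_{n,k}^{1/2}=h_k^{1/2}c_{n,k}$ for a contraction $c_{n,k}\in\mathcal M$. We may therefore write $w_{n,k}=h_k^{1/2}z_{n,k}$ with $z_{n,k}=c_{n,k}v_{n,k}^{1/2}x_nm_{n,k}$.

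Since $v_{n,k}\le u_{n,k+1}$ and $m_{n,k}^2\le m_{n,k}\le u_{n,k+1}$, inequality (5.2) gives
$$
\sum_n\|z_{n,k}\|_2^2\le\sum_n\tau(v_{n,k}x_nm_{n,k}^2x_n)\le4^{k+1}L(2^{k+1}).
$$
The factor $h_k^{1/2}$ does not depend on $n$. By Hölder's inequality,
$$
\|(w_{n,k})_n\|_r\le\tau(h_k)^{1/2}\Big(\sum_n\|z_{n,k}\|_2^2\Big)^{1/2}\le2^{k+1}L(2^k)\le4\int_{2^{k-1}}^{2^k}L(s)\,ds.
$$
Thus $w_n=\sum_kw_{n,k}$ converges absolutely in $L^1(\mathcal N_n)$, and (5.1) gives the required bound. ∎

*Proof of Theorem 1.2.* For fixed $N$, all three quantities are continuous functions of $\sum x_n\in L^1(\mathcal M_N)$. We may therefore assume that the $x_n$ are bounded. Applying Proposition 5.1 to their real and imaginary parts, we obtain adapted sequences $y,z$ with
$$
x=y+z,\qquad\|y\|_c+\|z\|_r\le32\pi\,\mathbb E\Big\|\sum_n\gamma_nx_n\Big\|_1 .
$$
As $\mathcal E_{n-1}x_n=0$, we have $x_n=(y_n-\mathcal E_{n-1}y_n)+(z_n-\mathcal E_{n-1}z_n)$. This is a decomposition into martingale difference sequences. By (2.3) and (2.1),
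$$
\|x\|_{H^1}\lesssim\mathbb E\Big\|\sum_nr_nx_n\Big\|_1\le\max_{\varepsilon_n=\pm1}\Big\|\sum_n\varepsilon_nx_n\Big\|_1 .
$$
The $H^1$-norm is invariant under changes of signs, so (2.2) bounds the last term by a multiple of $\|x\|_{H^1}$. ∎

A special case is Garling's property UMD$^-$ [7].

**Corollary 5.2.** *Let $\mathcal M$ be any von Neumann algebra and let $1\le q<\infty$. For all martingale difference sequences $(d_n)_{n=1}^N$ in $L^q(\Omega;L^1(\mathcal M))$,*
$$
\mathbb E\Big\|\sum_nd_n\Big\|_1^q\le C_q\,\mathbb E\Big\|\sum_nr_nd_n\Big\|_1^q .
$$

*Proof.* Let $f_n=d_1+\dots+d_n$ and $f_0=0$. For $q=1$, approximate $f_N$ by simple functions and use (R) to reduce to a finite trace. Then apply Theorem 1.2 to the algebras $L^\infty(\Omega,\mathcal F_n)\,\bar\otimes\,\mathcal M$.

For $q>1$ we use the extrapolation argument of Garsia. Put $f^*=\max_n\|f_n\|_1$ and $\eta=(C_1+1)\mathbb E_r\|\sum_kr_kd_k\|_1$. For $\Omega'\in\mathcal F_n$, apply the case $q=1$ to $(1_{\Omega'}d_k)_{k>n}$. Together with the contraction principle this gives
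$$
\mathbb E1_{\Omega'}\|f_N-f_{n-1}\|_1\le\mathbb E1_{\Omega'}\eta.
$$
Take for $\Omega'$ the event that $\|f_k\|_1$ first exceeds $\lambda$ at $k=n$. Applying Doob's weak type inequality to $(1_{\Omega'}(f_k-f_{n-1}))_{k\ge n}$ and summing over $n$, we get
$$
\lambda\,\mathbb P(f^*>2\lambda)\le\mathbb E\big(\eta1_{\{f^*>\lambda\}}\big).
$$
Multiplying by $\lambda^{q-2}$, integrating, and using Hölder's inequality, we obtain $\|f^*\|_{L^q}\lesssim_q\|\eta\|_{L^q}$. ∎

## 6. Stochastic evolution equations

Let $E=L^1(\mathcal M)$, and fix $T>0$ and $0<\frac1q<\alpha<\frac12$. For a process $\Phi$ with values in $\mathcal L(H,E)$ put
$$
[\Phi]=\sup_{t\le T}\big\|r\mapsto(t-r)^{-\alpha}\Phi(r)\big\|_{L^q(\Omega;\gamma(L^2(0,t;H),E))}.
$$
For $E$-valued processes we take $H=\mathbb R$. Following [16, Section 6], let $V=V^q_{\alpha,\infty}$ be the Banach space of continuous adapted processes with finite norm
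$$
\|\phi\|_V=\|\phi\|_{L^q(\Omega;C([0,T];E))}+[\phi].
$$
A map $B:E\to\gamma(H,E)$ is *$L^2_\gamma$-Lipschitz* [16, Section 5] if
$$
\|B(\phi)-B(\psi)\|_{\gamma(L^2(m;H),E)}\le L_B\big(\|\phi-\psi\|_{\gamma(L^2(m),E)}+\|\phi-\psi\|_{L^2(m;E)}\big) \tag{6.1}
$$
for all finite Borel measures $m$ on $[0,T]$ and all $\phi,\psi\in\gamma(L^2(m),E)\cap L^2(m;E)$. A *mild solution* of (SCP) is one that satisfies the variation of constants formula.

In [16, Proposition 4.5] the kernel of the stochastic convolution is written as an integral of its derivative. The resulting truncations are treated by a Stein inequality, which is where $(\Delta)$ enters. We use the same device, but absorb the truncations into the functions $f_r$ of Lemma 2.1.

**Lemma 6.1.** *Let $0<\beta<\alpha-\frac1q$. Let $\phi$ and $\Phi$ be adapted, with*
$$
K:=\|\phi\|_{L^q(\Omega;C([0,T];E))}+[\Phi]<\infty.
$$
*Put $Y(s)=\int_0^s\phi\,dr+\int_0^s\Phi\,dW_H$ for $s\in[0,T]$, and $Y(s)=0$ for $s<0$. For $w>0$ let $Y_w(s)=Y(s)-Y(s-w)$. Then*
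$$
\|Y\|_{L^q(\Omega;C^\beta([0,T];E))}\lesssim K,\qquad\|Y_w\|_V\lesssim w^\beta K .
$$

*Proof.* By (4.5) and the ideal property, $\|Y(t)-Y(s)\|_{L^q(\Omega;E)}\lesssim|t-s|^\alpha K$. Kolmogorov's theorem gives the first assertion, and with it the supremum part of the second.

For the remaining part we may assume $w\le T$, since $Y_w=Y_T$ on $[0,T]$ for $w\ge T$. Fix $t\le T$, and for $r,s\in(0,t)$ put
$$
f_r(s)=(t-r)^\alpha(t-s)^{-\alpha}1_{\{r<s<r+w\}} .
$$
Then
$$
\|f_r\|_2^2=\frac{(t-r)-(t-r)^{2\alpha}(t-r-w)_+^{1-2\alpha}}{1-2\alpha}\le\frac w{1-2\alpha}.
$$
Let $G$ and $M$ be as in Lemma 2.1. The space $G$ is isomorphic to a subspace of an $L^q$-space of $E$-valued functions, with constants depending only on $q$. By Fubini's theorem it therefore satisfies (4.5). Consider the $G$-valued random variable
$$
\int_0^t(t-r)^{-\alpha}M(r)\phi(r)\,dr+\int_0^t(t-r)^{-\alpha}M(r)\Phi(r)\,dW_H(r).
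$$
Its $L^q$-norm is $\lesssim w^{1/2}K$. For the first integral this follows from $\|M(r)\|=\|f_r\|_2$. For the second it follows from (4.5) and Lemma 2.1, since $E$ has cotype 2.

Testing against $L^2(0,t)$ and $E^*$ and applying the scalar stochastic Fubini theorem, we identify this random variable with $s\mapsto(t-s)^{-\alpha}Y_w(s)$. Hence $[Y_w]\lesssim w^{1/2}K\lesssim w^\beta K$. ∎

*Proof of Theorem 1.3.* Put $S_\mu(t)=e^{-\mu t}S(t)$. For all large $\mu$, analyticity gives $\|S_\mu'(w)\|\le C(\mu+w^{-1})e^{-\mu w/2}$. Thus
$$
\int_0^\infty w^\theta\|S_\mu'(w)\|\,dw\le C_\theta\,\mu^{-\theta},\qquad\theta>0. \tag{6.2}
$$
Multiplication by $e^{-\mu t}$ is an isomorphism of $V$. It transforms (SCP) into the equation with semigroup $S_\mu$ and coefficients
$$
F_\mu(t,x)=e^{-\mu t}F(e^{\mu t}x),\qquad B_\mu(t,x)=e^{-\mu t}B(e^{\mu t}x).
$$
We solve the latter equation.

*Step 1: The initial value.* For $s>0$,
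$$
S_\mu(s)=-\int_0^\infty1_{\{s<w\}}S_\mu'(w)\,dw. \tag{6.3}
$$
The $L^2(0,t)$-norm of $s\mapsto(t-s)^{-\alpha}1_{\{s<w\}}$ is at most $Cw^{1/2-\alpha}$. Hence $S_\mu u_0\in V$ by (6.2).

*Step 2: The convolutions.* Let $\phi,\Phi,Y,K,\beta$ be as in Lemma 6.1. By (6.3), the process $r\mapsto S_\mu(s-r)\Phi(r)$ on $(0,s)$ equals
$$
-\int_0^\infty S_\mu'(w)1_{(s-w,s)}\Phi\,dw.
$$
This integral converges absolutely in $L^q(\Omega;\gamma(L^2(0,s;H),E))$, because $1_{(s-w,s)}\Phi$ has norm at most $w^\alpha[\Phi]$ there. By Corollary 4.2 it commutes with stochastic integration. Treating the drift in the same way, we obtain
$$
\int_0^sS_\mu(s-r)\,dY(r)=-\int_0^\infty S_\mu'(w)Y_w(s)\,dw. \tag{6.4}
$$
A formula of this kind also underlies [19]. By Lemma 6.1, (6.2) and Minkowski's inequality, the right-hand side belongs to $V$, with norm at most $C\mu^{-\beta}K$.

*Step 3: The fixed point.* Apply (6.1) with $dm(r)=1_{(0,t)}(r)(t-r)^{-2\alpha}e^{-2\mu r}\,dr$. Together with the Lipschitz continuity of $F$, this gives
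$$
\|F_\mu(\cdot,\psi_1)-F_\mu(\cdot,\psi_2)\|_{L^q(\Omega;C([0,T];E))}+[B_\mu(\cdot,\psi_1)-B_\mu(\cdot,\psi_2)]\le C\|\psi_1-\psi_2\|_V,
$$
with $C$ independent of $\mu$. The corresponding norms of $F_\mu(\cdot,0)$ and $B_\mu(\cdot,0)$ are finite.

By Steps 1 and 2, the variation of constants map sends $V$ into itself and has Lipschitz constant at most $C\mu^{-\beta}$. For large $\mu$ it has exactly one fixed point.

*Step 4: Regularity.* Choose $\beta$ with $\lambda+\delta<\beta<\alpha-\frac1q$, and form $Y$ from the coefficients evaluated at the fixed point. Then
$$
\|Y_w(s)-Y_w(s')\|\le2\|Y\|_{C^\beta}\min\{w,|s-s'|\}^\beta\le2\|Y\|_{C^\beta}\,w^{\beta-\lambda}|s-s'|^\lambda .
$$
For fixed large $\mu$ we also have $\|S_\mu'(w)\|_{\mathcal L(E,E_\delta)}\lesssim w^{-1-\delta}e^{-w}$. The integral in (6.4) therefore converges in $L^q(\Omega;C^\lambda([0,T];E_\delta))$. ∎

## 7. An application to operator-valued equations

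Let $\mathcal H$ be a separable Hilbert space, let $L$ generate an analytic $C_0$-semigroup on $\mathcal H$, and let $(W_k)$ be independent Brownian motions. In $\mathcal S^1(\mathcal H)$ consider
$$
dU=\big(LU+UL^*+F(U)\big)\,dt+\sum_k\big(C_kU+UC_k^*+Rg_k(U)\big)\,dW_k . \tag{7.1}
$$
We assume that $F:\mathcal S^1\to\mathcal S^1$ and $g=(g_k):\mathcal S^1\to\ell^2(\mathcal S^2)$ are Lipschitz, that $R\in\mathcal S^2$, and that $\sum_k\|C_k\|<\infty$.

Among the admissible drifts are the completely positive maps $F(x)=\sum_jV_jxV_j^*$ with $\sum_jV_j^*V_j$ bounded. These need not be bounded on any $\mathcal S^p$ with $p>1$, as the example $F(x)=\operatorname{tr}(x)x_0$ with $0\ne x_0\ge0$ shows. In general, therefore, (7.1) cannot be posed in a Schatten class with the UMD property.

**Theorem 7.1.** *Let $0<\frac1q<\alpha<\frac12$. For every initial value in $L^q(\Omega,\mathcal F_0;\mathcal S^1)$, equation* (7.1) *has a unique mild solution in $V^q_{\alpha,\infty}$, with the regularity stated in Theorem 1.3.*

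*Proof.* The formula $S(t)x=e^{tL}xe^{tL^*}$ defines an analytic $C_0$-semigroup on $\mathcal S^1$. Take $H=\ell^2$. The linear part of the noise coefficient satisfies (6.1) with constant $2\sum_k\|C_k\|$, by the triangle inequality and the ideal property. Since $\mathcal S^2$ is a Hilbert space,
$$
\|g(\phi)-g(\psi)\|_{\gamma(L^2(m;H),\mathcal S^2)}=\|g(\phi)-g(\psi)\|_{L^2(m;\ell^2(\mathcal S^2))}\lesssim\|\phi-\psi\|_{L^2(m;\mathcal S^1)} .
$$
Left multiplication by $R$ is bounded from $\mathcal S^2$ to $\mathcal S^1$, so the nonlinear part satisfies (6.1) as well. Theorem 1.3 now applies. ∎
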